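\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\cO}{\overline{\Omega}}
\newcommand{\cOs}{\overline{\Omega^*}}
\newcommand{\bO}{\partial\Omega}
\newcommand{\cN}{\overline{\mathcal{N}_{r_0}(\Omega^*)}}
\newcommand{\e}{\varepsilon}
\newcommand{\uin}{u_{\mathrm{initial}}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A fixed point approach to parabolic optimal transport]{A fixed point approach to the parabolic optimal transport problem for non-MTW costs}
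\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c_0$ be a cost function satisfying the weak Ma-Trudinger-Wang condition, and let two positive $C^2$ densities of equal mass be given on domains that are uniformly convex with respect to $c_0$. Abedin and Kitagawa proved that for every cost $c$ close to $c_0$ in $C^4$, the parabolic optimal transport problem has a global solution that converges to a Kantorovich potential for $c$. We give a short proof of this theorem. A single estimate for linear oblique derivative problems, uniform in time, yields both global existence and exponential convergence, and no a priori estimate for the nonlinear flow is needed. The argument applies to all compatible initial data near the potential of $c_0$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A smooth Kantorovich potential solves the second boundary value problem for an equation of Monge-Amp\`ere type \cite{MTW05,TW09}. One may therefore look for it as the long-time limit of the associated parabolic equation, which is stated as \eqref{PDE} below. This was done by Kim, Streets, and Warren \cite{KSW12} on closed manifolds and by Kitagawa \cite{Kit12} on bounded domains, in both cases under a form of the Ma-Trudinger-Wang (MTW) condition on the cost. If the weak form of this condition fails, then some smooth densities have a discontinuous optimal map \cite{Loe09}. Abedin and Kitagawa \cite{AK21} showed that, once the densities are fixed, the flow nevertheless tolerates a small violation of the condition.

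The purpose of this paper is to give a short proof of their result, \cite[Theorem 1.1]{AK21}. The terminology is explained in Section \ref{sec:prelim}.

\begin{Theorem}\label{thm:main}
Let $\Om,\Om^*\subset\R^n$ be smooth bounded domains carrying densities $\rho\in C^2(\cO)$ and $\rho^*\in C^2(\cOs)$ that satisfy \eqref{den} and \eqref{mass}. Let $r_0>0$ and $\alpha\in(0,1]$. Assume that $c_0\in C^{4,\alpha}(\cO\times\cN)$ satisfies \eqref{twist}, \eqref{nondeg}, and \eqref{MTW}, and that the domains are uniformly $c_0$- and $c_0^*$-convex with respect to each other. Then there is a structural constant $\hat R>0$ with the following property. For each $c\in C^{4,\alpha}(\cO\times\cN)$ with $\|c-c_0\|_{C^4}\le\hat R$, there is a locally uniformly $c$-convex $\uin\in C^{4,\alpha}(\cO)$ satisfying \eqref{IC} for which \eqref{PDE} has a solution $u\in C^2_xC^1_t(\cO\times[0,\infty))$. As $t\to\infty$, $u(\cdot,t)$ converges in $C^2(\cO)$ to a $c$-convex Kantorovich potential $u^\infty$ for the transport of $\rho$ to $\rho^*$ with cost $c$.
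\end{Theorem}

The proof does not depend on a special choice of $\uin$. Let $u_0$ be the Kantorovich potential for $c_0$ (see Theorem \ref{thm:TW}). We prove the following statement, and then check that its hypothesis on $\uin$ can be met within $C^{4,\alpha}(\cO)$.

\begin{Theorem}\label{thm:stable}
In the setting of Theorem \ref{thm:main}, fix $\theta\in(0,1)$. There are constants $\e_0,\gamma,C>0$, depending only on the structure and $\theta$, such that the following holds. Suppose that $c\in C^{4,\alpha}(\cO\times\cN)$ and $\uin\in C^{2,\theta}(\cO)$ satisfy
\[
\|c-c_0\|_{C^3}\le\e_0,\qquad\|c-c_0\|_{C^4}\le1,\qquad\|\uin-u_0\|_{C^{2,\theta}}\le\e_0,
\]
and that $G^c(x,\nabla\uin)=0$ on $\bO$. Then \eqref{PDE} has a solution $u\in C^2_xC^1_t(\cO\times[0,\infty))$. Each $u(\cdot,t)$ is strictly and locally uniformly $c$-convex, and its transport map is a diffeomorphism of $\cO$ onto $\cOs$. Moreover
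\[
\|u(\cdot,t)-u^\infty\|_{C^{2,\theta}(\cO)}\le Ce^{-\gamma t}
\]
for a strictly $c$-convex Kantorovich potential $u^\infty$ for $\rho$, $\rho^*$, and $c$.
\end{Theorem}

\subsection{A Key Example}
The motivating example in \cite{AK21} is $c(x,y)=\frac1p|x-y|^p$ on two smooth uniformly convex domains with disjoint closures. For $r_0<\dist(\Om,\Om^*)$, these costs tend to the quadratic cost in $C^4(\cO\times\cN)$ as $p\to2$. Both theorems thus apply for $p$ near $2$, although \eqref{MTW} fails for such $p\ne2$ when $n\ge2$ \cite[Section 8]{TW09}.

\subsection{Remarks on the main theorem and proof strategy}
The proof in \cite{AK21} rests on a global $C^2$ estimate for the flow. A barrier and a Pogorelov-type computation lead to a polynomial inequality for the Hessian, and a dichotomy between the roots of the polynomial rules out blow-up. That argument also uses the short-time existence theorem, the a priori estimates, and the convergence proof of \cite{Kit12}, as well as the partial regularity theorem of \cite{DF15}.

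We use none of these. The flow depends on $u$ only through its derivatives, so the difference of two nearby functions is governed by a linear oblique derivative problem with no zeroth order terms. For such a problem, the strong maximum principle reduces the oscillation by a fixed factor on each time interval of length two. It follows that the Schauder estimate holds modulo constants, \emph{uniformly for all time} (Proposition \ref{prop:linear}). We apply this estimate twice. Applied to $u-u_0$, it gives an invariant compact convex set for a fixed point argument on $[0,\infty)$. Applied to $u(\cdot,t+\tau)-u(\cdot,t)$, it gives convergence. We only need bounds on the coefficients of these linear problems, so the obstacle to an inverse function theorem discussed in \cite[Section 1.2]{AK21} does not arise.

The only regularity result for nonlinear equations that we quote is the theorem of Trudinger and Wang for the \emph{unperturbed, stationary} problem, which \cite{AK21} uses as well. The condition \eqref{MTW} enters nowhere else.

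\subsection{Comments on related literature}

\subsubsection{Perturbation results for elliptic equations}
Regularity of optimal maps for costs close to the quadratic cost or to an MTW cost was studied by Warren \cite{War11}, by Caffarelli, Gonz\'alez, and Nguyen \cite{CGN14}, and by Chen and Figalli \cite{CF16}. The closest elliptic counterpart of the present paper is due to Peyr\'e, Poon, and Tron \cite{PPT26}, who continue a smooth potential to nearby costs by the implicit function theorem. For perturbations of the densities, see \cite{CDK26} and the references there. These works do not treat the flow.

\subsubsection{Convergence of parabolic flows}
Comparing a solution with its time translates and controlling the oscillation by the strong maximum principle is a well-known method; see Schn\"urer and Schwetlick \cite{SS04} and Kitagawa \cite{Kit12}. Exponential convergence for \eqref{PDE} was obtained in \cite{AK20} from a differential Harnack inequality. Theorem \ref{thm:stable} is also close in spirit to the principle of linearized stability, for which see \cite{AAG15}. Our contribution is to observe that the oscillation argument, with source terms included, replaces the nonlinear a priori estimates as well.

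\subsubsection{Other ingredients}
Starting from $u_0$ and correcting its boundary condition is the choice made in \cite{AK21}. The obliqueness computation in Lemma \ref{lem:close} comes from \cite{Urb97} and \cite[Section 2]{TW09}. The idea of deducing global $c$-convexity from injectivity of the transport map appears in \cite[Section 6]{TW09}. The extension formula in Lemma \ref{lem:initial} is classical \cite[Section 1.3]{Hor90}, as is the use of frozen coefficients in a fixed point argument.

\subsection{Additional Remarks}

\begin{Remark}
For smoother data, one could satisfy the letter of Theorem \ref{thm:main} by solving the elliptic problem and taking $\uin=u^\infty$. This says nothing about the dynamics, and it does not work under the stated hypotheses: if $\rho^*$ is smooth, then $u^\infty\in C^{4,\alpha}$ forces $\rho\in C^{2,\alpha}$.
\end{Remark}

\begin{Remark}
The initial data constructed in \cite{AK21} tend to $u_0$ in $C^{2,\alpha}$ as $c\to c_0$, so Theorem \ref{thm:stable} covers them. The intermediate $C^2$ estimate in \cite[Section 4]{AK21} also applies to data far from $u_0$. That estimate is not part of Theorem \ref{thm:main}, and we do not recover it.
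\end{Remark}

\subsection{Outline of the paper}
Section \ref{sec:prelim} fixes the notation and states the results we quote. Section \ref{sec:initial} describes the functions near $u_0$ and constructs $\uin$. Section \ref{sec:linear} contains the linear estimate, and Section \ref{sec:proof} proves the two theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Setup}
We follow the conventions of \cite{AK21}. The outer unit normals of $\Om$ and $\Om^*$ are $\nu$ and $\nu^*$, and $\mathcal N_{r_0}(\Om^*)$ is the $r_0$-neighborhood of $\Om^*$. Fix $h\in C^\infty(\R^n)$ with $h<0$ in $\Om$, $h>0$ outside $\cO$, and $\nabla h=\nu$ on $\bO$. Fix $h^*$ in the same way for $\Om^*$. The densities satisfy
\begin{gather}
0<\lambda\le\rho,\rho^*\le\lambda^{-1},\label{den}\tag{Den Bds}\\
\int_\Om\rho=\int_{\Om^*}\rho^*.\label{mass}\tag{Mass Bal}
\end{gather}
The basic conditions on a cost $c$ are
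\begin{gather}
y\mapsto-\nabla_xc(x,y)\ \text{ and }\ x\mapsto-\nabla_yc(x,y)\ \text{ are injective},\label{twist}\tag{Bi-Twist}\\
\det D^2_{x,y}c\ne0.\label{nondeg}\tag{Non-Deg}
\end{gather}
For $c_0$ they are assumed on $\cO\times\cN$, and norms of costs are taken over this set. The inverse of $-\nabla_xc(x,\cdot)$ on $\cOs$ is written $\exp^c_x$. With $y=\exp^c_x(p)$, put
\begin{gather*}
A^c(x,p)=-D_x^2c(x,y),\qquad G^c(x,p)=h^*(y),\\
B^c(x,p)=|\det D^2_{x,y}c(x,y)|\,\frac{\rho(x)}{\rho^*(y)}.
\end{gather*}
The weak MTW condition asks that, for $x\in\cO$ and $p\in-\nabla_xc(x,\cOs)$,
\begin{equation}\label{MTW}\tag{weak-MTW}
D^2_{p_ip_j}A^c_{k\ell}(x,p)V^iV^j\xi^k\xi^\ell\ge0\quad\text{whenever }V\perp\xi.
\end{equation}

Indices before and after a comma denote $x$- and $y$-derivatives of $c$, and $(c^{i,j})$ is the inverse of $(c_{i,j})$. The domains are \emph{uniformly $c$- and $c^*$-convex with respect to each other} if, for some $\delta,\delta^*>0$ and all unit vectors $\xi$ tangent to $\bO$ at $x$, respectively to $\partial\Om^*$ at $y$,
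\begin{equation}\label{conv}
\begin{aligned}
\big(\nu^j_i-c^{\ell,k}c_{ij,\ell}\,\nu^k\big)\xi^i\xi^j&\ge\delta&&\text{on }\bO\times\cOs,\\
\big((\nu^*)^j_i-c^{k,\ell}c_{\ell,ij}\,(\nu^*)^k\big)\xi^i\xi^j&\ge\delta^*&&\text{on }\cO\times\partial\Om^*.
\end{aligned}
\end{equation}
Under \eqref{twist} and \eqref{nondeg}, this says that the boundaries of $-\nabla_yc(\Om,y)$ and $-\nabla_xc(x,\Om^*)$ have positive second fundamental form. In particular, these sets are convex.

\begin{Definition}\label{def:structure}
A constant is \emph{structural} if it depends only on
\begin{itemize}
\item $n$, $r_0$, and the fixed domains $\Om$, $\Om^*$;
\item $\lambda$, $\|\rho\|_{C^2}$, and $\|\rho^*\|_{C^2}$;
\item $\|c_0\|_{C^4}$, $\sup\|(D^2_{x,y}c_0)^{-1}\|$, and the constants $\delta,\delta^*$ for $c_0$.
\end{itemize}
\end{Definition}

The corresponding list in \cite[Definition 2.1]{AK21} names the diameters of the domains. The domains are fixed there too, and the regularity of their boundaries enters the constants tacitly, through $u_0$, $h^*$, and the boundary estimates of \cite{Kit12}. We have made this dependence explicit.

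From now on $\theta\in(0,1)$ is fixed and constants may depend on it; for Theorem \ref{thm:main} we take $\theta=\frac12$. The letter $C$ denotes structural constants that may change from line to line.

\begin{Definition}
A function $u$ is \emph{$c$-convex} if each $x_0\in\Om$ minimizes $u+c(\cdot,y_0)$ over $\Om$ for some $y_0\in\Om^*$. It is \emph{strictly} $c$-convex if $y_0$ can be chosen so that $x_0$ is the only minimizer. A function $u\in C^2(\cO)$ is \emph{locally uniformly $c$-convex} if $D^2u-A^c(x,\nabla u)>0$ on $\cO$.
\end{Definition}

\subsection{The Parabolic Optimal Transport Problem}
We drop the superscript $c$ and set
\[
F(x,p,M)=\log\det\big(M-A(x,p)\big)-\log B(x,p).
\]
Square brackets denote evaluation along a function, so that $F[u]=F(x,\nabla u,D^2u)$ and $G[u]=G(x,\nabla u)$. We also write $W[u]=D^2u-A(x,\nabla u)$, and we call $T[u]=\exp^c_x(\nabla u)$ the transport map of $u$. The flow is
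\begin{equation}\label{PDE}\tag{Par OT}
\begin{cases}
\dot u=F[u]&\text{in }\Om\times(0,\infty),\\
G[u]=0&\text{on }\bO\times(0,\infty),\\
u(\cdot,0)=\uin&\text{in }\Om,
\end{cases}
\end{equation}
and the conditions imposed on the initial datum in \cite{AK21} are
\begin{equation}\label{IC}\tag{IC}
\uin\in C^{4,\alpha}(\cO),\qquad G[\uin]=0\text{ on }\bO,\qquad T[\uin](\Om)=\Om^*.
\end{equation}
Let $T=T[u]$ and $W=W[u]>0$. Differentiating $-\nabla_xc(x,T)=\nabla u$ gives the first identity below, and the other two follow from it:
\begin{equation}\label{identities}
\begin{gathered}
DT=(-D^2_{x,y}c)^{-1}W,\qquad\nabla(h^*\circ T)=W\,G_p[u],\\
e^{F[u]}\rho=\rho^*(T)\,|\det DT|.
\end{gathered}
\end{equation}

\begin{Theorem}[Trudinger--Wang]\label{thm:TW}
Under the hypotheses of Theorem \ref{thm:main}, there is a locally uniformly $c_0$-convex $u_0\in C^3(\cO)$ with $\int_\Om u_0=0$ such that $T_0=\exp^{c_0}_x(\nabla u_0)$ is a diffeomorphism of $\cO$ onto $\cOs$,
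\[
\rho^*(T_0)\,|\det DT_0|=\rho,\qquad\text{and}\qquad\|u_0\|_{C^3(\cO)}\le C.
\]
\end{Theorem}

See \cite[Theorems 1.1--1.3]{TW09}, and the end of Section 4 there for the $C^3$ bound. The cost and the densities enter these estimates only through the quantities in Definition \ref{def:structure}. The matrices $W_0=D^2u_0-A^{c_0}(x,\nabla u_0)$ and $DT_0$ are then bounded, with determinants bounded away from zero. Hence
\begin{equation}\label{base}
C^{-1}\Id\le W_0\le C\,\Id,\qquad\|T_0\|_{C^2}+\operatorname{Lip}(T_0^{-1})\le C.
\end{equation}

\subsection{Linear Oblique Derivative Problems}
For an interval $I$ we use the usual parabolic H\"older norms on $\cO\times I$:
\begin{align*}
|w|_{\theta;I}&=\sup|w|+\sup\frac{|w(x,t)-w(x',t')|}{|x-x'|^\theta+|t-t'|^{\theta/2}},\\
|w|_{1+\theta;I}&=\sup|w|+|\nabla w|_{\theta;I}+\sup\frac{|w(x,t)-w(x,t')|}{|t-t'|^{(1+\theta)/2}},\\
|w|_{2+\theta;I}&=\sup|w|+|\dot w|_{\theta;I}+|\nabla w|_{1+\theta;I}.
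\end{align*}
For functions of $x$ alone, the last one serves as the $C^{2,\theta}$ norm. On $\cO\times[0,\infty)$ we put
\[
|w|_{k+\theta}=\sup_{s\ge0}|w|_{k+\theta;[s,s+1]},\qquad[w]_s=\inf_{m\in\R}|w-m|_{2+\theta;[s,s+1]}.
\]
Consider the problem
\begin{equation}\label{lin}\tag{Lin}
\begin{cases}
\dot w-a^{ij}w_{ij}-b^iw_i=f&\text{in }\Om\times(0,\infty),\\
\beta\cdot\nabla w=g&\text{on }\bO\times(0,\infty),\\
w(\cdot,0)=w_0&\text{in }\Om.
\end{cases}
\end{equation}
All coefficients and right-hand sides are defined on $\cO\times[0,\infty)$. We assume that $N:=|f|_\theta+|g|_{1+\theta}<\infty$, and that
\begin{equation}\label{coef}
(a^{ij})\ge\Lambda^{-1}\Id,\quad\ \beta\cdot\nu\ge\Lambda^{-1}\text{ on }\bO,\quad\ |a|_\theta+|b|_\theta+|\beta|_{1+\theta}\le\Lambda.
\end{equation}
We use the following textbook facts, in which $C$ depends only on $\Om$, $\Lambda$, and $\theta$.
\begin{enumerate}[(L1)]
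\item If $w_0\in C^{2,\theta}(\cO)$ and $\beta\cdot\nabla w_0=g$ on $\bO\times\{0\}$, then \eqref{lin} has a unique solution with $|w|_{2+\theta;I}<\infty$ for all bounded $I$. It satisfies $|w|_{2+\theta;[0,2]}\le C(\|w_0\|_{C^{2,\theta}}+N)$ \cite[Theorem IV.5.3]{LSU68}.
\item Such a solution satisfies $|w|_{2+\theta;[s+1,s+2]}\le C(\sup_{\cO\times[s,s+2]}|w|+N)$ for all $s\ge0$ \cite[Section IV.10]{LSU68}.
\item The comparison principle holds. By the strong maximum principle and Hopf's lemma, a $C^2_xC^1_t$ solution on $\cO\times[t_1,t_2]$ with $f=g=0$ is constant if its maximum is attained at time $t_2$ \cite[Chapter II]{Lie96}.
\end{enumerate}

\section{Construction of Initial Data}\label{sec:initial}

From now on $c\in C^{4,\alpha}(\cO\times\cN)$ satisfies
\[
\|c-c_0\|_{C^3}\le\e,\qquad\|c-c_0\|_{C^4}\le1,
\]
where $\e>0$ is small. Constants $C$ do not depend on $c$ or $\e$. We first check that the equation makes sense near $u_0$.

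\begin{Lemma}\label{lem:exp}
There is a structural $\eta_0>0$ such that the following hold for $\e\le\eta_0$.
\begin{enumerate}
\item On $\cO\times\cOs$, the cost $c$ satisfies \eqref{twist}, \eqref{nondeg}, and \eqref{conv} with constants $\delta/2$, $\delta^*/2$.
\item On the set $\{(x,p):x\in\cO,\ |p-\nabla u_0(x)|\le\eta_0\}$ there is a $C^{3,\alpha}$ map $Y$ with $-\nabla_xc(x,Y(x,p))=p$. It satisfies $\|Y\|_{C^3}\le C$ and
\begin{equation}\label{Yclose}
|Y(x,p)-T_0(x)|\le C\big(\e+|p-\nabla u_0(x)|\big),
\end{equation}
and it equals $\exp^c_x(p)$ whenever $p\in-\nabla_xc(x,\cOs)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For small $\e$ we have $\|(D^2_{x,y}c)^{-1}\|\le C$. The inequalities \eqref{conv} persist because they involve at most three derivatives of the cost. Fix $x$, and let $S_0=-\nabla_xc_0(x,\cdot)$ and $S=-\nabla_xc(x,\cdot)$. The map $S_0^{-1}$ has bounded derivative on the convex set $S_0(\cOs)$, and $S-S_0$ is $C\e$-Lipschitz on $\cOs$. So for small $\e$,
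\begin{equation}\label{bilip}
|y-y'|\le C|S(y)-S(y')|\qquad\text{for }y,y'\in\cOs.
\end{equation}
The same argument applies with the two variables exchanged, which proves (1).

Let $y_0=T_0(x)$ and $E=DS_0(y_0)$. For a structural $r<r_0$ and small $\e$, we have $\|\Id-E^{-1}DS\|\le\frac12$ on $\overline{B_r}(y_0)$. The map $y\mapsto y+E^{-1}(p-S(y))$ is therefore $\frac12$-Lipschitz on this ball, and it moves $y_0$ by at most $C(\e+|p-\nabla u_0(x)|)$. If $\eta_0$ is small, it has a unique fixed point $Y(x,p)$ in the ball, and this point lies in $B_{r/2}(y_0)$ and satisfies \eqref{Yclose}. The implicit function theorem gives the regularity of $Y$ and the $C^3$ bound. Finally, if $p=S(y)$ with $y\in\cOs$, then \eqref{bilip} gives $|y-y_0|\le C\eta_0\le r$, so $y=Y(x,p)$.
\end{proof}

Extend $\log\rho^*$ to $\R^n$ with $C^2$ norm at most $C$, and use $Y$ in place of $\exp^c$ in the definitions of $A,B,G,F$, and $T$. The identities \eqref{identities} remain valid. These extensions make no difference for a function whose transport map takes values in $\cOs$, and the next lemma shows that this is the case for the solutions we construct.

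For $0<\eta\le\eta_0/2$, let
\[
\mathcal V=\big\{(x,p,M):x\in\cO,\ |p-\nabla u_0(x)|+|M-D^2u_0(x)|\le\eta\big\},
\]
where $M$ is symmetric. Call $u\in C^2(\cO)$ \emph{close} if $(x,\nabla u,D^2u)\in\mathcal V$ for all $x\in\cO$. By \eqref{Yclose} and \eqref{identities}, a close function satisfies
\begin{equation}\label{Tclose}
\|T[u]-T_0\|_{C^1}\le C\big(\e+\|\nabla(u-u_0)\|_{C^1}\big),
\end{equation}
with $C$ independent of $\eta$.

\begin{Lemma}\label{lem:close}
There is a structural choice of $\eta$ such that the following hold for $\e\le\eta$.
\begin{enumerate}
\item On $\mathcal V$ we have $C^{-1}\Id\le M-A(x,p)\le C\,\Id$ and $\|F\|_{C^2}+\|G\|_{C^3}\le C$. If also $x\in\bO$, then $G_p(x,p)\cdot\nu\ge C^{-1}$.
\item If $u$ is close and $G[u]=0$ on $\bO$, then $T=T[u]$ is a diffeomorphism of $\cO$ onto $\cOs$ with $T(\Om)=\Om^*$. For each $y\in\cOs$, the only minimizer of $u+c(\cdot,y)$ on $\cO$ is $T^{-1}(y)$. In particular, $u$ is strictly $c$-convex.
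\end{enumerate}
\end{Lemma}

\begin{proof}
(1) By \eqref{Yclose}, the matrix $M-A(x,p)$ is within $C\eta$ of $W_0$. So \eqref{base} gives the first claim for small $\eta$, and the chain rule then bounds $F$ and $G$. Likewise $G_p(x,p)$ is within $C\eta$ of $\beta_0=G^{c_0}_p(x,\nabla u_0)$. The function $h^*\circ T_0$ is negative in $\Om$ and vanishes on $\bO$. Hence, by \eqref{identities} and \eqref{base}, on $\bO$ we have
\[
W_0\beta_0=\nabla(h^*\circ T_0)=\chi\nu,\qquad\text{where }\chi=|DT_0^{\top}\nu^*(T_0)|\ge C^{-1}.
\]
Thus $\beta_0\cdot\nu=\chi\,W_0^{-1}\nu\cdot\nu\ge C^{-1}$, and (1) follows for small $\eta$.

(2) By \eqref{Tclose}, the map $T-T_0$ is $C\eta$-Lipschitz. So for small $\eta$, \eqref{base} shows that $T$ is injective with invertible derivative. Next, $h^*\circ T_0\le-C^{-1}\dist(\cdot,\bO)$ in $\Om$, whereas $h^*\circ T-h^*\circ T_0$ vanishes on $\bO$ and has gradient at most $C\eta$. For small $\eta$ it follows that $h^*\circ T<0$ in $\Om$. Thus $T(\Om)\subset\Om^*$ and $T(\bO)\subset\partial\Om^*$.

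Now let $y\in\cOs$, and let $x$ be any minimizer of $u+c(\cdot,y)$ on $\cO$. It remains to prove that $T(x)=y$, since this gives both surjectivity and uniqueness of the minimizer. Put $p=\nabla u(x)$ and $q=-\nabla_xc(x,y)$. If $x\in\Om$, then $q=p$. If $x\in\bO$, then $q=p+s\nu(x)$ with $s\ge0$. Both $p$ and $q$ belong to $-\nabla_xc(x,\cOs)$, which is convex by Lemma \ref{lem:exp}. Hence
\[
G(x,p+\tau s\nu)\le0=G(x,p)\qquad\text{for small }\tau>0,
\]
and $G_p\cdot\nu>0$ forces $s=0$. In both cases $q=p$, so $y=T(x)$ by \eqref{twist}.
\end{proof}

The constant $\eta$ is now fixed. To obtain an initial datum, we smooth $u_0$ and then adjust its normal derivative.

\begin{Lemma}\label{lem:initial}
If $\e$ is smaller than a structural constant, there is $\uin\in C^{4,\alpha}(\cO)$ with $G[\uin]=0$ on $\bO$ and $\|\uin-u_0\|_{C^{2,\theta}}\le C\e^{(1-\theta)/2}$.
\end{Lemma}

\begin{proof}
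Choose $\bar u\in C^\infty(\cO)$ with $\|\bar u-u_0\|_{C^3}\le\e$. For $x\in\bO$, the function $s\mapsto G(x,\nabla\bar u(x)+s\nu(x))$ has slope at least $C^{-1}$ for $|s|\le\eta/2$. By \eqref{Yclose}, its value at $s=0$ is at most $C\e$ in modulus. It therefore has a unique zero $\sigma(x)$ in this interval, and $|\sigma|\le C\e$. By the implicit function theorem, $\sigma\in C^{3,\alpha}(\bO)$ and $\|\sigma\|_{C^2}\le C$. Extend $\sigma$ to $\R^n$ by making it constant along normals and multiplying by a fixed cutoff. Interpolation gives $\|\sigma\|_{C^{1,\theta}}\le C\e^{(1-\theta)/2}$.

Fix $\phi\in C_c^\infty(\R^n)$ with $\int\phi=1$, and let $H(x,s)=s\int\sigma(x-sz)\phi(z)\,dz$. Integration by parts gives
\[
\nabla_xH=\int\sigma(x-sz)\nabla\phi(z)\,dz,\qquad\partial_sH=\int\sigma(x-sz)\big(\phi-\dv(z\phi)\big)\,dz.
\]
So for bounded $s$ we have $H\in C^{4,\alpha}$ and $\|H\|_{C^{2,\theta}}\le C\|\sigma\|_{C^{1,\theta}}$. At $s=0$ we have $\nabla_xH=0$ and $\partial_sH=\sigma$. The function $\uin(x)=\bar u(x)+H(x,h(x))$ then satisfies $\nabla\uin=\nabla\bar u+\sigma\nu$ on $\bO$, and has the required properties.
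\end{proof}

\section{Uniform Linear Estimates}\label{sec:linear}

The following estimate takes the place of the $C^2$ estimates of \cite{AK21}.

\begin{Proposition}\label{prop:linear}
There are $C_1,\gamma>0$, depending only on $\Om$, $\Lambda$, and $\theta$, such that the solution of \eqref{lin} given by \textup{(L1)} satisfies
\[
[w]_s\le C_1\big(e^{-\gamma s}\|w_0\|_{C^{2,\theta}}+N\big)\qquad\text{for all }s\ge0.
\]
\end{Proposition}

\begin{proof}
Constants in this proof depend only on $\Om$, $\Lambda$, and $\theta$. For a large constant $K$, the function $\psi=\Lambda N\big(h-\min_{\cO}h+K(t-s)\big)$ satisfies $\dot\psi-a^{ij}\psi_{ij}-b^i\psi_i\ge N$ in $\Om$ and $\beta\cdot\nabla\psi\ge N$ on $\bO$. By comparison,
\begin{equation}\label{barrier}
\min_{\cO}w(\cdot,s)-CN\le w\le\max_{\cO}w(\cdot,s)+CN\qquad\text{on }\cO\times[s,s+2].
\end{equation}
Let $\omega(t)=\osc_{\cO}w(\cdot,t)$. We claim that there is an integer $j\ge2$, depending only on $\Om$, $\Lambda$, and $\theta$, such that
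\begin{equation}\label{decay}
\omega(s+2)\le(1-1/j)\,\omega(s)+jN\qquad\text{for all }s\ge0.
\end{equation}

Suppose not. Then for each $j$ there is a solution $w_j$, of some problem satisfying \eqref{coef}, that violates \eqref{decay}. After shifting time, scaling, and adding a constant, we may assume that $s=0$, $\omega_j(2)=1$, and $\min w_j(\cdot,0)=0$. Then $N_j<1/j$ and $\omega_j(0)<j/(j-1)$. By \eqref{barrier}, we have $-C/j\le w_j\le1+C/j$ on $\cO\times[0,2]$, and by (L2) the norms $|w_j|_{2+\theta;[1,2]}$ are bounded. Along a subsequence, the coefficients converge uniformly and $w_j$ converges in $C^2_xC^1_t(\cO\times[1,2])$. The limit solves a problem with $f=g=0$, takes values in $[0,1]$, and has oscillation $1$ at time $2$. It is thus nonconstant and attains its maximum at time $2$. This contradicts (L3) and proves \eqref{decay}.

Iterating \eqref{decay}, and using \eqref{barrier} at intermediate times, we obtain $\omega(t)\le C(e^{-\gamma t}\omega(0)+N)$ for some $\gamma>0$. For $s\ge1$, apply (L2) and \eqref{barrier} to the solution $w-\min w(\cdot,s-1)$. This gives $[w]_s\le C(\omega(s-1)+N)$, and the estimate follows. For $s\le1$ it follows from (L1).
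\end{proof}

We will apply this estimate to differences of functions in
\[
\mathcal X=\big\{u\in C^2_xC^1_t(\cO\times[0,\infty)):[u-u_0]_s\le\eta\text{ for all }s\ge0\big\}.
\]
This set is convex, contains $u_0$, and is invariant under forward time shifts. If $u\in\mathcal X$, then every $u(\cdot,t)$ is close.

\begin{Lemma}\label{lem:difference}
Let $\e\le\eta$. For $u,\tilde u\in\mathcal X$, put $u^\tau=\tilde u+\tau(u-\tilde u)$ and
\[
a=\int_0^1W[u^\tau]^{-1}\,d\tau,\qquad b=\int_0^1F_p[u^\tau]\,d\tau,\qquad\beta=\int_0^1G_p[u^\tau]\,d\tau.
\]
Then \eqref{coef} holds with a structural $\Lambda$, and $v=u-\tilde u$ satisfies
\begin{equation}\label{difference}
F[u]-F[\tilde u]=a^{ij}v_{ij}+b^iv_i,\qquad G[u]-G[\tilde u]=\beta\cdot\nabla v.
\end{equation}
\end{Lemma}

\begin{proof}
Since $F_M=(M-A)^{-1}$, \eqref{difference} is the fundamental theorem of calculus. Ellipticity and obliqueness follow from Lemma \ref{lem:close}(1). Let $z=u^\tau-u_0$, so that $|\nabla z|_{1+\theta}\le\eta$. By Lemma \ref{lem:close}(1) and $\|u_0\|_{C^3}\le C$, the first two integrands are Lipschitz functions of $(x,\nabla z,D^2z)$, and the third is a $C^2$ function of $(x,\nabla z)$, all with structural bounds. This gives the H\"older bounds in \eqref{coef}.
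\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Let $C_1$ and $\gamma$ be the constants of Proposition \ref{prop:linear} for the $\Lambda$ of Lemma \ref{lem:difference}. Take $\e=\e_0\le\eta$, with $\e_0$ to be chosen.

\emph{Step 1: Global existence.}
The error made by $u_0$ as a solution for the cost $c$ is measured by
\[
f=F[u_0],\qquad g=h^*\circ T_0-G[u_0].
\]
Note that $g=-G[u_0]$ on $\bO$. By \eqref{Tclose}, \eqref{identities}, and Theorem \ref{thm:TW}, we have $|f|+|g|\le C\e_0$ and $\|f\|_{C^1}+\|g\|_{C^2}\le C$. By interpolation, $N=|f|_\theta+|g|_{1+\theta}\le C\e_0^{(1-\theta)/2}$. Fix $\e_0$ so small that
\begin{equation}\label{small}
C_1(\e_0+N)\le\eta.
\end{equation}

Let $\mathcal K=\{u\in\mathcal X:u(\cdot,0)=\uin\}$. This set is convex, and it contains the time-independent function $\uin$. Its elements satisfy $|\dot u|\le\eta$, so they are uniformly bounded on bounded time intervals. By the Arzel\`a--Ascoli theorem, $\mathcal K$ is compact in the Fr\'echet space of $C^2_xC^1_t$ functions with convergence on bounded time intervals.

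Given $u\in\mathcal K$, form the coefficients of Lemma \ref{lem:difference} for the pair $(u,u_0)$. Solve \eqref{lin} with these coefficients, with $f$ and $g$ as above, and with $w_0=\uin-u_0$. The compatibility condition in (L1) holds because, by \eqref{difference},
\[
\beta\cdot\nabla w_0=G[\uin]-G[u_0]=g\qquad\text{on }\bO\times\{0\}.
\]
Put $\Phi(u)=u_0+w$. Proposition \ref{prop:linear} and \eqref{small} show that $\Phi(u)\in\mathcal K$.

The map $\Phi$ is continuous. Indeed, if $u_k\to u$ in $\mathcal K$, then the coefficients converge locally uniformly. Every limit point of $\Phi(u_k)$ in the compact set $\mathcal K$ therefore equals $\Phi(u)$, by uniqueness for \eqref{lin}.

By the Schauder--Tychonoff theorem \cite[Theorem 5.28]{Rud91}, a continuous map of a nonempty compact convex subset of a locally convex space into itself has a fixed point. So $\Phi(u)=u$ for some $u\in\mathcal K$. By \eqref{difference},
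\[
\dot u=f+F[u]-F[u_0]=F[u]\ \text{ in }\Om,\qquad G[u]=G[u_0]+g=0\ \text{ on }\bO.
\]
Lemma \ref{lem:close} now shows that each $u(\cdot,t)$ is strictly and locally uniformly $c$-convex, and that its transport map is a diffeomorphism of $\cO$ onto $\cOs$. In particular, $u$ solves \eqref{PDE} with the original $\exp^c$ and $\rho^*$.

\emph{Step 2: Convergence.}
For $\tau\ge0$, the function $w(x,t)=u(x,t+\tau)-u(x,t)$ is the difference of two solutions in $\mathcal X$. By Lemma \ref{lem:difference}, it solves a problem \eqref{lin} with zero right-hand sides. After subtracting a constant, its initial value has $C^{2,\theta}$ norm at most $2\eta$. Proposition \ref{prop:linear} therefore gives, for all $t,\tau\ge0$,
\begin{equation}\label{cauchy}
\|\dot u(\cdot,t+\tau)-\dot u(\cdot,t)\|_{C^0}+\|\nabla u(\cdot,t+\tau)-\nabla u(\cdot,t)\|_{C^{1,\theta}}\le Ce^{-\gamma t}.
\end{equation}
Thus $\dot u(\cdot,t)$ converges uniformly, at rate $Ce^{-\gamma t}$, to a function $\kappa$. Since $u(\cdot,t)/t\to\kappa$ and $\nabla u$ is bounded, $\kappa$ is constant. By \eqref{identities}, the change of variables $T=T[u(\cdot,t)]$, and \eqref{mass},
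\[
\int_\Om e^{\dot u}\rho=\int_\Om\rho^*(T)\,|\det DT|=\int_{\Om^*}\rho^*=\int_\Om\rho.
\]
Letting $t\to\infty$ gives $\kappa=0$, so $|\dot u|\le Ce^{-\gamma t}$. Together with \eqref{cauchy}, this shows that $\|u(\cdot,t)-u^\infty\|_{C^{2,\theta}}\le Ce^{-\gamma t}$ for some function $u^\infty$.

\emph{Step 3: Optimality.}
The limit $u^\infty$ is close, with $F[u^\infty]=0$ in $\Om$ and $G[u^\infty]=0$ on $\bO$. By Lemma \ref{lem:close} and \eqref{identities}, it is strictly $c$-convex, and $T^\infty=T[u^\infty]$ is a diffeomorphism that pushes $\rho$ forward to $\rho^*$. Let $u^*(y)=-\min_{\cO}\big(u^\infty+c(\cdot,y)\big)$. By the same lemma,
\[
c(x,y)\ge-u^\infty(x)-u^*(y),\qquad\text{with equality if and only if }y=T^\infty(x).
\]
Hence every coupling of $\rho$ and $\rho^*$ costs at least $-\int_\Om u^\infty\rho-\int_{\Om^*}u^*\rho^*$, and the coupling induced by $T^\infty$ attains this value. So $T^\infty$ is optimal and $u^\infty$ is a Kantorovich potential.
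\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\theta=\frac12$. Choose a structural $\hat R\le\min\{1,\e_0\}$ so small that Lemma \ref{lem:initial} applies with $\e=\hat R$ and gives $\|\uin-u_0\|_{C^{2,\theta}}\le\e_0$. By Lemma \ref{lem:close}, the function $\uin\in C^{4,\alpha}(\cO)$ is locally uniformly $c$-convex and satisfies \eqref{IC}. Theorem \ref{thm:stable} gives the remaining assertions.
\end{proof}

\end{document}
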